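\documentclass[10pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\BO}[1]{{\mathcal O}\left(#1\right)}
\newcommand{\BOM}[1]{\Omega\left(#1\right)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Solve}{\textsc{Solve}}
\newcommand{\Round}{\textsc{Round}}

\title{Deterministic Cache-Oblivious Enumeration\\ of Triangles, Subgraphs and Joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pagh and Silvestri (PODS 2014) gave a randomized cache-oblivious algorithm that enumerates the triangles of a graph with $E$ edges in $\BO{E^{3/2}/(\sqrt{M}B)}$ expected I/Os, where $M$ is the memory size and $B$ the block size. We obtain this bound deterministically and without a tall cache, and we extend it to every fixed join query. On $N$ tuples our cache-oblivious algorithm uses $\BO{N^{\kappa}/(M^{\kappa-1}B)}$ I/Os and linear space in the worst case, where $\kappa>1$ is the reduced quasi vertex-cover number of Frisk, Fan and Koutris (2026). In particular it is I/O optimal for every fixed pattern graph, where the previous optimal algorithm (Deng and Tao, ICDT 2024) was randomized and cache-aware. We also prove a matching lower bound for \emph{every} query when $M\geq N^{1-\varepsilon}$, for a constant $\varepsilon>0$ depending on the query. The same instances show that the load $N/p^{1/\kappa}$ is optimal for tuple-based joins on $p$ machines, which answers the question of Frisk et al.\ for that class of algorithms.
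\end{abstract}

\section{Introduction}
A basic task on large data sets is to find every occurrence of a small pattern. The smallest cyclic pattern is the triangle, which in database terms is the join of three relations $R(a,b)$, $S(b,c)$ and $T(a,c)$. Other pattern graphs correspond to other joins of binary relations, and general joins allow relations of any arity. The output can be far larger than the input and is often consumed as it is produced. One therefore asks only for \emph{enumeration}: every result is passed to a procedure {\tt emit} exactly once, while the tuples that form it are in internal memory.

Pagh and Silvestri~\cite{PS14} showed that triangles can be enumerated in $\BO{E^{3/2}/(\sqrt{M}B)}$ expected I/Os by a cache-oblivious algorithm, assuming a tall cache, $M=\BOM{B^2}$. They conjectured that their algorithm can be derandomized, and they asked about more general queries. This paper addresses both points.
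\begin{itemize}
\item We give a deterministic cache-oblivious algorithm that is I/O optimal for triangles and for every other fixed pattern graph. The memory only has to hold a constant number of blocks.
\item The algorithm handles arbitrary joins, with no logarithmic factor in its bound.
\item We prove that, for every join, the bound is tight up to a constant factor in a polynomial range of the ratio $N/M$.
\end{itemize}
Section~\ref{sec:ourresults} gives the precise statements.

\subsection{State of the art}
For triangles, Pagh and Silvestri~\cite{PS14} improved the $\BO{E^2/(MB)}$ bound of Hu, Tao and Chung~\cite{HuTC13} and proved a matching lower bound. They also gave a deterministic cache-aware algorithm for $M\geq E^{\varepsilon}$. Hu, Qiao and Tao~\cite{HQT15} removed this condition on $M$ and also treated Loomis--Whitney joins. Their algorithms are cache-aware.

For a pattern graph with fractional edge cover number $\rho$, algorithms that treat edges as indivisible need $\BOM{E^{\rho}/(M^{\rho-1}B)}$ I/Os (see~\cite{DT24}). After work of Silvestri~\cite{Sil14}, Deng, Silvestri and Tao~\cite{DST23} came within a logarithmic factor of this bound, and Deng and Tao~\cite{DT24} matched it with a randomized cache-aware algorithm. To our knowledge, no optimal algorithm for general patterns was known that is deterministic or cache-oblivious, and none with both properties was known even for triangles.

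Hu and Yi~\cite{HY16} studied the I/O complexity of a class of acyclic joins. Most work on higher arities concerns the massively parallel (MPC) model, where the cost is the load on each of $p$ machines. Koutris, Beame and Suciu~\cite{KBS16} showed how to simulate tuple-based MPC algorithms in external memory when $M$ is large. Up to logarithmic factors, the optimal load is $N/p^{1/\rho}$ for binary relations~\cite{KST22} and for acyclic joins~\cite{Hu21,HT24}. Hu~\cite{Hu21} found cyclic joins that need a larger load, and further lower bounds for particular queries appear in~\cite{HT24,AHK26}.

The closest work for general joins is that of Frisk, Fan and Koutris~\cite{FFK26}. They introduced the parameter $\kappa$ and achieved load $N/p^{1/\kappa}$, up to polylogarithmic factors, with an algorithm based on hashing. They left open whether this load is optimal. We take from their paper the parameter itself and the idea of partitioning according to a vertex cover of the reduced query on the attributes that are not heavy.

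\subsection{Our results}\label{sec:ourresults}
Throughout, the pattern or query is fixed and constants may depend on it. The upper bounds assume $M\geq cB$ for a sufficiently large constant $c$. Our first result, in the case $\rho=3/2$ of the triangle, removes both the randomness and the tall cache from the main theorem of~\cite{PS14}.

\begin{restatable}{thm}{thgraph}\label{th:graph}
Let $H$ be a graph with at least two edges, no isolated vertex, and fractional edge cover number $\rho$. A deterministic cache-oblivious algorithm enumerates the copies of $H$ in any graph with $E\geq M$ edges using $\BO{\frac{E^{\rho}}{M^{\rho-1}B}}$ I/Os, $\BO{E^\rho}$ operations and $\BO{E}$ words on disk.
\end{restatable}

This is a special case of the next theorem. The parameter $\kappa$ is defined in Section~\ref{sec:prelim}. We call a query \emph{nontrivial} if no relation contains all the attributes. The other queries are solved by a constant number of sorts.

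\begin{restatable}{thm}{thjoin}\label{th:join}
For every nontrivial join query, a deterministic cache-oblivious algorithm enumerates the results on any instance with $N\geq M$ tuples using $\BO{\frac{N^{\kappa}}{M^{\kappa-1}B}}$ I/Os, $\BO{N^\kappa}$ operations and $\BO{N}$ words on disk.
\end{restatable}

As in~\cite{PS14}, our lower bound concerns \emph{witnessing} algorithms. In these, a stored tuple takes at least one word, and a result is emitted only when all its tuples are in internal memory. Our algorithm is witnessing.

\begin{restatable}{thm}{thlower}\label{th:lb}
For every nontrivial join query there is an $\varepsilon>0$ with the following property. For every sufficiently large $N$ there is an instance with at most $N$ tuples on which every execution of a witnessing algorithm uses $\BOM{\frac{N^{\kappa}}{M^{\kappa-1}B}}$ I/Os, whenever $N^{1-\varepsilon}\leq M\leq N$.
\end{restatable}

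Some restriction on $M$ is unavoidable: we will see that the bound is tight for all $M\leq N$ if and only if $\kappa=\rho$. The instances of Theorem~\ref{th:lb} have two further consequences. For deterministic algorithms the witnessing assumption can be dropped at the price of a polylogarithmic factor (Corollary~\ref{cor:bits}). In the MPC model, the load of~\cite{FFK26} is optimal up to polylogarithmic factors among tuple-based algorithms (Corollary~\ref{cor:mpc}).

Section~\ref{sec:alg} describes the algorithm and proves Theorems~\ref{th:graph} and~\ref{th:join}. Section~\ref{sec:lb} proves the lower bounds, and Section~\ref{sec:concl} states what remains open.

\subsection{Preliminaries}\label{sec:prelim}
We work in the external memory model~\cite{AV88}. Internal memory holds $M$ words, one I/O transfers a block of $B$ words, and the input starts on disk. A word holds one attribute value or an integer of $\Theta(\log N)$ bits. A cache-oblivious algorithm~\cite{FLPR12} does not refer to $M$ or $B$, and its I/Os are counted under optimal block replacement.

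We always sort by binary mergesort, which uses linear space. On $n=\BOM{M}$ records of constant size it takes $\BO{(n/B)\log(2+n/M)}$ I/Os, since only $\BO{\log (2+n/M)}$ levels of its recursion do not fit in memory. This needs no tall cache.

A \emph{join query} consists of a set $\A$ of $k$ attributes and $m$ nonempty \emph{schemes} $e_1,\dots,e_m$ with union $\A$. An instance gives a set $R_j$ of tuples over each $e_j$, and $N=\sum_j|R_j|$. A \emph{result} is an assignment of values to $\A$ whose restriction to each $e_j$ lies in $R_j$. The \emph{fractional edge cover number} $\rho$ is the least total of nonnegative weights on the schemes that give every attribute weight at least~$1$.

For $S\subseteq\A$, let $Q_S$ be the family of inclusion-maximal sets among $e_1\cap S,\dots,e_m\cap S$. For $S\neq\emptyset$, linear programming duality lets us define
\begin{align*}
\tau(S)&=\min\Big\{\sum_{v\in S}w_v \;:\; w\geq 0,\ \sum_{v\in g}w_v\geq 1\text{ for all }g\in Q_S\Big\}\\
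&=\max\Big\{\sum_{g\in Q_S}y_g \;:\; y\geq 0,\ \sum_{g\ni v}y_g\leq 1\text{ for all }v\in S\Big\}.
\end{align*}
A feasible $w$ is a \emph{cover} of $Q_S$, and a feasible $y$ is a \emph{packing}. Following~\cite{FFK26}, we put
$$\kappa=\max_{\emptyset\neq S\subseteq\A}\tau(S).$$
We always have $\kappa\geq\rho$, with equality for acyclic queries and for binary relations, while in general $\kappa/\rho$ is unbounded~\cite[Section 3]{FFK26}. The algorithm needs only the following two facts.

\begin{lemma}\label{lem:kappa}
A nontrivial query has $\kappa>1$. If every scheme has two attributes, then $\kappa\leq\rho$.
\end{lemma}
\begin{proof}
Let $S$ be a minimal set contained in no scheme. Then $|S|\geq2$ and $Q_S$ consists of all subsets of $S$ of size $|S|-1$. Giving each of them weight $1/(|S|-1)$ is a packing of total weight greater than~$1$.

For the second claim, view the schemes as the edges of a graph and take any $S\neq\emptyset$. Let $I$ be the set of vertices of $S$ with no neighbor in $S$. Then $Q_S$ consists of the edges inside $S$ and the singletons of $I$. Put weight $1$ on $I$, weight $1/2$ on $S\setminus I$, and weight $0$ elsewhere. This covers $Q_S$. It also gives every edge weight at most~$1$, so its total is at most $\rho$ by weak duality.
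\end{proof}

In place of random coloring we use the rounding argument of Beck and Fiala~\cite{BF81} and B\'ar\'any and Grinberg~\cite{BG81}. We include the proof to show that it runs in one scan.

\begin{lemma}\label{lem:halve}
Let $z_1,\dots,z_t$ be nonnegative integer vectors of dimension at most $m$ whose entries sum to at most $N$. One scan, with $\BO{1}$ words of working memory and $\BO{t}$ operations, partitions $\{1,\dots,t\}$ into $L_0,L_1,Z$ such that $|Z|\leq m$ and, in every coordinate,
$$\sum_{i\in L_b}z_i\leq\frac12\sum_{i=1}^t z_i\qquad\text{for }b=0,1.$$
\end{lemma}
\begin{proof}
Each index read so far has a number $x_i\in[0,1]$, and it is \emph{open} if $0<x_i<1$. We maintain that $\sum_i x_iz_i=\frac12\sum_i z_i$ over these indices, and that the vectors of the open indices are linearly independent.

A new index gets $x_i=1/2$. If the open vectors become dependent, their dependence $\sum_i\lambda_iz_i=0$ is unique up to scaling. We move $x$ in direction $\lambda$ until some $x_i$ with $\lambda_i\neq0$ first reaches $0$ or $1$. This preserves the equation and restores independence. An index that reaches the value $b$ is written to $L_b$ and forgotten. At the end $Z$ is the set of open indices, so $|Z|\leq m$. The inequalities follow from $\sum_i x_iz_i=\sum_i(1-x_i)z_i=\frac12\sum_i z_i$.

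After each step the open numbers $x_i$ are the unique solution of a linear system of constant size with half-integer coefficients of $\BO{\log N}$ bits. By Cramer's rule they are fractions that fit in $\BO{1}$ words.
\end{proof}

\section{Cache-oblivious enumeration}\label{sec:alg}
The algorithm of~\cite{PS14} removes high degree vertices, colors the others with a random bit, and recurses on $8$ subproblems of a quarter of the expected size. We keep this outline. The difficulty is that a constant factor lost at each level, in the size or in the number of subproblems, changes the exponent.

Lemma~\ref{lem:halve} splits the values of an attribute with no loss, except that a few values are left over. We keep these in a \emph{pool}, which is itself halved at each split and so stays of constant size. A pooled value gets a subproblem of its own only when it accounts for a constant fraction of the allowed size. We show that this happens a constant number of times on an average path of the recursion, which is why no logarithmic factor appears.

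\subsection{Algorithm overview}
For each nonempty $S\subseteq\A$ fix an optimal rational cover $w^S$ of $Q_S$. Let $\ell\geq1$ be a common denominator of all these weights, and set
$$D=2^{\ell},\qquad \Delta_S=D^{\tau(S)}\leq D^{\kappa},\qquad C=(1+km)D.$$
For the triangle we may take $\ell=2$, which gives $D=4$ and $\Delta_\A=8$.

A \emph{subproblem} has a set $S$ of \emph{free} attributes, a fixed value for each other attribute, and at most $m$ \emph{tables}. Each input relation is assigned to exactly one table. The scheme $g$ of a table is the union of the sets $e_j\cap S$ over its relations. A \emph{record} of the table consists of one tuple from each of its relations, and these tuples agree with each other and with the fixed values. Thus a record takes $\BO{1}$ words and is determined by its values on $g$. A \emph{solution} is a choice of one record per table such that the records agree on $S$. Initially $S=\A$ and each relation is its own table, so the solutions are the results of the query.

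The first procedure receives a subproblem and a number $n\geq1$ that bounds the size of every table. The algorithm is the call $\Solve(\A,N)$.

\medskip\noindent
$\Solve(S,n)$:
\begin{enumerate}
\item While two tables have schemes $g\subseteq g'$, merge them as follows. Sort both on $g$. Attach to each record of the second table the unique matching record of the first, or delete it if there is none. Discard the first table.
\item If $S=\emptyset$, one table with at most one record remains. Emit this record if it exists.
\item If $S\neq\emptyset$, give each $v\in S$ an empty pool $P_v$ and call $\Round(S,n)$.
\end{enumerate}

A record of a table with scheme $g$ is \emph{regular} if, for every $v\in g$, its value at $v$ is not in $P_v$. To \emph{halve} a subproblem on $v\in S$ we proceed as follows. For each value $a\notin P_v$ that occurs at $v$, form a vector $z_a$ with one coordinate for each table whose scheme contains $v$. This coordinate counts the regular records of the table that have value $a$ at $v$. Lemma~\ref{lem:halve} partitions these values into $L_0,L_1,Z$. Divide $P_v\cup Z$ as evenly as possible into two sets $P^0,P^1$. For $b=0,1$, create a subproblem that keeps the records whose value at $v$ lies in $L_b\cup P^b$, and has $P^b$ as the pool of $v$. Tables without $v$, and all other pools, are copied unchanged.

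\medskip\noindent
$\Round(S,n)$:
\begin{enumerate}
\item For each $v\in S$ and $a\in P_v$ in turn, count the current records with value $a$ at $v$, over all tables. If there are more than $n$, \emph{extract} $a$: call $\Solve(S\setminus\{v\},Cn)$ with $v$ fixed to $a$, on copies of these records and of the tables without $v$. Then delete the records with value $a$ at $v$.
\item If $n<1$, return.
\item Start with a list containing the current subproblem. For each $v\in S$, repeat $\ell w^S_v$ times: replace every subproblem in the list by its two halves on $v$.
\item Call $\Round(S,n/D)$ on each of the $\Delta_S$ subproblems in the list.
\end{enumerate}

\subsection{Analysis}

\subsubsection{Correctness}
Step 1 of \Solve\ preserves the solutions and does not increase the size of any table. After it, the schemes of the tables are exactly the members of $Q_S$. For the first call this is the definition of $Q_\A$. For a call made by an extraction it holds because the maximal sets among $g\setminus\{v\}$, for $g\in Q_S$, form $Q_{S\setminus\{v\}}$.

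\begin{lemma}\label{lem:inv}
At the start of each call $\Round(S,n)$, every pool has at most $m$ values, and every table has at most $n$ regular records and at most $Cn$ records in all. Each record that survives step~1 is passed to at most $\Delta_S/D$ of the calls in step~4.
\end{lemma}
\begin{proof}
The three bounds hold when \Round\ is called by \Solve. Suppose they hold for some call. The last of them shows that its extractions call \Solve\ with a valid size bound. (We have $Cn\geq1$ since $n\geq1/D$.)

After step 1, each of the at most $km$ pooled values occurs in at most $n$ records. So every table has at most $(1+km)n=C\cdot n/D$ records, and halving does not add any.

Consider a halving on $v$. Since $|P_v\cup Z|\leq2m$, both new pools have at most $m$ values. In a table containing $v$, a regular record of half $b$ was regular before and has its value in $L_b$. By Lemma~\ref{lem:halve}, the number of regular records of that table therefore drops by a factor of at least~$2$. In the other tables it is unchanged.

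A table with scheme $g\in Q_S$ is affected by $\ell\sum_{v\in g}w^S_v\geq\ell$ of the $\ell\tau(S)$ stages of step 3. Hence it ends with at most $n/D$ regular records. In each of these stages a record of the table goes to only one half, so it reaches at most $2^{\ell\tau(S)-\ell}=\Delta_S/D$ subproblems.
\end{proof}

An extraction and a halving both partition the solutions according to the value of one attribute. If $n<1$, there are no regular records by Lemma~\ref{lem:inv}, and step 1 of \Round\ deletes all other records. So no solution is lost in step 2. The recursion terminates, since each extraction shrinks $S$ and each other step of \Round\ divides $n$ by $D\geq 2$. Every result therefore reaches exactly one call with $S=\emptyset$. There it is emitted from a record that contains all of its $m$ tuples.

\subsubsection{I/O complexity}
Fix a call $\Solve(S,n)$ with $S\neq\emptyset$ and write $\Delta=\Delta_S$. The calls of \Round\ below it that have the same set $S$ form a complete $\Delta$-ary tree. At depth $i$ there are $\Delta^i$ calls, each with parameter $n_i=n/D^i$. Let $h_i$ be the total number of extractions that these calls make.

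\begin{lemma}\label{lem:few}
We have $\sum_{i\geq0}h_i/\Delta^i\leq m$.
\end{lemma}
\begin{proof}
Let $t_i$ be the total number of records given to the calls at depth $i$, with $t_i=0$ beyond the last level. Each extraction at depth $i$ deletes more than $n_i$ records. By Lemma~\ref{lem:inv},
$$t_{i+1}\leq\frac{\Delta}{D}\,(t_i-h_in_i).$$
Put $u_i=t_i/(\Delta^in_i)$. Dividing by $\Delta^{i+1}n_{i+1}$ gives $u_{i+1}\leq u_i-h_i/\Delta^i$. The claim follows because $u_0\leq m$ and all $u_i$ are nonnegative.
\end{proof}

\thjoin*
\begin{proof}
A call of either procedure with parameter $n$ makes $\BO{1}$ further calls. Apart from these, it performs $\BO{1}$ sorts and scans of $\BO{n}$ words. Indeed, the vectors $z_a$ are obtained by sorting the tables on $v$ and scanning them together. The two halves are then obtained by sorting $L_0$ and $L_1$ and scanning once more.

We keep the tables, scratch space and subproblem list of a call in a frame of $\BO{n}$ words on a stack. Along a chain of nested calls the parameter is divided by $D\geq2$ at every step, except for at most $2k$ steps where it is multiplied by $1$ or by $C$. So there is a constant $c_0\geq 1$ such that a call with parameter $n$, with all its descendants, works within $c_0n$ consecutive words. This proves the space bound.

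Let $\mu=M/(2c_0)$. A call is \emph{small} if its parameter is at most $\mu$, and \emph{large} otherwise. A small call fits in memory together with its descendants, and so costs $\BO{M/B}$ I/Os in total. Consider a large call with parameter $x\mu$, where $x>1$. Its own work, together with all of its small children, costs
\begin{equation}\label{eq:local}
\BO{x\log(2x)\,M/B}\text{ I/Os.}
\end{equation}

We show by induction on $s$ that a large call $\Solve(S,x\mu)$ with $|S|=s$ costs at most $K_s\,x^{\kappa}M/B$ I/Os in total, for a constant $K_s$. By Lemma~\ref{lem:kappa} we have $\kappa>1$, so~(\ref{eq:local}) is $\BO{x^\kappa M/B}$. This settles the case $s=0$, and for $s>0$ it accounts for the work of \Solve\ itself.

For $s>0$, consider the tree of Lemma~\ref{lem:few} and put $x_i=x/D^i$. Since $\Delta\leq D^\kappa$,
$$\Delta^i x_i^{\kappa}\leq x^{\kappa}.$$
By~(\ref{eq:local}), the large calls of the tree and their small children cost $\BO{M/B}$ times
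$$\sum_{i:\,x_i>1}\Delta^ix_i\log(2x_i)\leq x^{\kappa}\sum_{i:\,x_i>1}\frac{\log(2x_i)}{x_i^{\kappa-1}}=\BO{x^{\kappa}}.$$
The last sum is bounded because $\kappa>1$ and the $x_i$ form a geometric sequence. It remains to count the extractions made by large calls. By the induction hypothesis and Lemma~\ref{lem:few}, they cost at most $M/B$ times
$$\sum_{i:\,x_i>1}h_i\,K_{s-1}(Cx_i)^{\kappa}\leq K_{s-1}C^{\kappa}x^{\kappa}\sum_i\frac{h_i}{\Delta^i}\leq mK_{s-1}C^{\kappa}x^{\kappa}.$$
This completes the induction. Taking $s=k$ and $x=N/\mu$ gives $\BO{(N/M)^{\kappa}M/B}$ I/Os.

To count operations, repeat the calculation with $\mu=1$. A small call now takes $\BO{1}$ operations in total, and a large one takes $\BO{x\log(2x)}$ operations of its own. The sum is $\BO{N^\kappa}$. Finally, neither procedure uses $M$, $B$ or random bits.
\end{proof}

\thgraph*
\begin{proof}
Take one attribute for each vertex of $H$ and one relation for each edge of $H$. Every relation holds both orientations of all input edges, so $N=\Theta(E)$. The query is nontrivial, and $\kappa\leq\rho$ by Lemma~\ref{lem:kappa}. Its results are the homomorphisms from $H$ to the input graph. Each copy of $H$ corresponds to one orbit of injective homomorphisms under the automorphisms of $H$. We run the algorithm of Theorem~\ref{th:join} and emit a result only if it is injective and lexicographically first in its orbit. This test takes constant time and space.
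\end{proof}

\section{Lower bound}\label{sec:lb}
We need an instance in which any $L$ tuples witness only an $\BO{(L/N)^{\kappa}}$ fraction of the results. Choose $S$ with $\tau(S)=\kappa$. If the attributes of a random result were independent, and its projection on each member of $Q_S$ were uniform on about $N$ tuples, this would follow from Finner's inequality~\cite{Fin92}. In general, however, no choice of independent attributes makes all these projections equally large. Our solution is to ask only for approximate independence. This is enough for Finner's inequality, and it leaves us free to adjust the size of each projection.

\subsection{Approximately independent attributes}
All random variables below have finite range. The \emph{maximal correlation} $\cor(Y,Y')$ is the least $\gamma\geq0$ such that
$$\Var\big(\E[\phi(Y)\mid Y']\big)\leq\gamma^2\Var\big(\phi(Y)\big)$$
for all real functions $\phi$. It is the norm of the conditional expectation operator on functions of mean zero. It is symmetric in $Y$ and $Y'$, since the two operators are adjoint.

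For a random vector $X=(X_v)_{v\in S}$ and $T\subseteq S$, write $X_T=(X_v)_{v\in T}$. We say that $X$ is a \emph{$\gamma$-product} if, for every $T$ and all distinct $u,v\notin T$, we have $\cor(X_u,X_v)\leq\gamma$ after conditioning on any possible value of $X_T$. This notion comes from the theory of high-dimensional expanders; see Gur, Lifshitz and Liu~\cite{GLL22}.

Dropping coordinates or adding constant ones preserves the property. Moreover, if $X$ and $X'$ are independent $\gamma$-products, so is the vector of pairs $(X_v,X'_v)$ (cf.~\cite{Wit75}). To see this, note that $X$ and $X'$ stay independent under the conditioning. The relevant operator is then a tensor product of two operators, each with singular value $1$ on the constants and all other singular values at most $\gamma$.

The next lemma follows the usual proof of Finner's inequality and keeps track of the error.

\begin{lemma}\label{lem:finner}
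Let $(X_v)_{v\in S}$ be a $\gamma$-product with $|S|\leq k$. Let $g_1,\dots,g_t\subseteq S$ and $y_1,\dots,y_t\in(0,1]$ satisfy $\sum_{j:\,v\in g_j}y_j\leq1$ for every $v\in S$. If each $\phi_j$ is a function of $X_{g_j}$ with values in $[0,1]$, then
$$\E\prod_j\phi_j^{y_j}\leq\prod_j(\E\phi_j)^{y_j}+|S|\sum_j(k\gamma)^{y_j}.$$
\end{lemma}
\begin{proof}
We use induction on $|S|$. If $S=\emptyset$, all functions are constant and equality holds. Otherwise pick $v\in S$, let $S'=S\setminus\{v\}$, and define
$$\psi_j=\E[\phi_j\mid X_{S'}],\qquad \phi'_j=\E[\phi_j\mid X_{g_j\setminus\{v\}}].$$
If $v\notin g_j$, both are equal to $\phi_j$. Applying H\"older's inequality to the other factors, conditionally on $X_{S'}$, gives $\E\prod_j\phi_j^{y_j}\leq\E\prod_j\psi_j^{y_j}$.

Suppose $v\in g_j$. Take $T$ with $g_j\setminus\{v\}\subseteq T\subseteq S'$ and $u\in S'\setminus T$. Given $X_T$, the function $\phi_j$ depends only on $X_v$ and has variance at most $1$. The $\gamma$-product property therefore gives
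$$\E\Big[\big(\E[\phi_j\mid X_{T\cup\{u\}}]-\E[\phi_j\mid X_T]\big)^2\Big]\leq\gamma^2.$$
Adding the attributes of $S'\setminus g_j$ one at a time, we get $\E|\psi_j-\phi_j'|\leq k\gamma$.

All factors lie in $[0,1]$, and $|a^y-b^y|\leq|a-b|^y$ for $a,b\geq0$ and $0<y\leq1$. With Jensen's inequality this yields
$$\E\prod_j\psi_j^{y_j}-\E\prod_j(\phi'_j)^{y_j}\leq\sum_j\E|\psi_j-\phi'_j|^{y_j}\leq\sum_j(k\gamma)^{y_j}.$$
Now apply the induction hypothesis to $X_{S'}$, the sets $g_j\setminus\{v\}$ and the functions $\phi'_j$, and use $\E\phi'_j=\E\phi_j$.
\end{proof}

Our source of $\gamma$-products is a chain of subspaces. The following bound is classical, and we prove it for completeness.

\begin{lemma}\label{lem:flag}
Let $F_0\subset F_1\subset\dots\subset F_r$ be a uniformly random chain of subspaces of $\mathbb F_q^r$ with $\dim F_j=j$. Then $(F_1,\dots,F_{r-1})$ is a $q^{-1/2}$-product.
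\end{lemma}
\begin{proof}
Condition on some members of the chain. The segments between consecutive conditioned members (counting $F_0$ and $F_r$) are independent, and each is a uniformly random complete chain in a quotient space. So it suffices to show $\cor(F_i,F_j)\leq q^{-1/2}$ for all $r$ and $i<j$, with no conditioning. The sequence $F_0,\dots,F_r$ is a Markov chain and conditional expectation does not increase variance. Hence we need only treat consecutive members.

Write $[j]=(q^j-1)/(q-1)$. Let $U_j$ be the $0/1$ inclusion matrix with a row for each subspace of dimension $j+1$ and a column for each subspace of dimension $j$. Its row sums are $[j+1]$ and its column sums are $[r-j]$. Thus $U_j^{\top}U_j$ and $U_jU_j^{\top}$ have eigenvalue $\Lambda_j=[j+1][r-j]$ on constant vectors. They also have the same norm $\lambda_j$ on vectors with sum zero, and $\cor(F_j,F_{j+1})^2=\lambda_j/\Lambda_j$.

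Two distinct subspaces of dimension $j$ span a space of dimension $j+1$ exactly when they meet in dimension $j-1$. So for $1\leq j<r$,
$$U_j^{\top}U_j-[r-j]I=U_{j-1}U_{j-1}^{\top}-[j]I.$$
It follows that $\Lambda_j-\lambda_j=\Lambda_{j-1}-\lambda_{j-1}$. Since $\Lambda_0=[r]$ and $\lambda_0=0$,
$$\lambda_j=[j+1][r-j]-[r]=q\,[j]\,[r-j-1]\leq\Lambda_j/q,$$
where the last step uses $q[i]\leq[i+1]$ twice.
\end{proof}

\subsection{The hard instance}
We use only subspaces whose dimension is close to half that of the whole space. This is the projected flags complex, studied as a sparse high-dimensional expander by Hopkins and Ray~\cite{HR26}. What matters here is that, on a logarithmic scale, there are hardly more chains of such subspaces than there are single subspaces.

\begin{lemma}\label{lem:hard}
For every nontrivial query there are constants $\varepsilon,K>0$ such that the following holds for all sufficiently large $N$. There is an instance with $\BOM{N}$ and at most $N$ tuples, each belonging to some result, and there is a random result $X$, such that for every $L\geq N^{1-\varepsilon}$ and every set $W$ of at most $L$ tuples,
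$$\Pr(\text{all tuples of $X$ lie in }W)\leq K(L/N)^{\kappa}.$$
\end{lemma}
\begin{proof}
Number the attributes $1,\dots,k$ and choose $S$ with $\tau(S)=\kappa$. Since $\kappa>1$, the family $Q_S$ has $t\geq2$ members. Let $d>k$ be a constant to be fixed below, and let $q$ be a power of~$2$.

\emph{Counting chains.} For $0=d_0<d_1<\dots<d_s$, the number of chains in $\mathbb F_q^{2d}$ with dimensions $d_1,\dots,d_s$ is a product of Gaussian binomial coefficients. It is a monic polynomial in $q$ of degree $\sum_{i=1}^s(d_i-d_{i-1})(2d-d_i)$. For $T\subseteq\A$, let $\delta(T)$ be this degree for the dimensions $\{d+v:v\in T\}$. Then $\delta(\emptyset)=0$. If $T\neq\emptyset$, the first term of the sum lies between $d^2-k^2$ and $d^2$, and the others add up to at most $kd$. Hence $|\delta(T)-d^2|\leq kd$.

\emph{Equalizing the sizes.} Define a $t\times t$ matrix by $G_{f,g}=\delta(f\setminus g)$ for $f,g\in Q_S$. No member of $Q_S$ contains another, so $f\setminus g$ is empty only when $f=g$. Therefore $G/d^2\to J-I$ as $d\to\infty$, where $J$ is the all-ones matrix. The limit is invertible, and $(J-I)^{-1}\mathbf 1=\mathbf 1/(t-1)$ is positive. Fix $d$ so large that $G$ is invertible and $G^{-1}\mathbf 1$ is positive. This vector is rational, so there are positive integers $c_g$ and $h$, independent of $q$, with
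\begin{equation}\label{eq:equal}
\sum_{g\in Q_S}c_g\,\delta(f\setminus g)=h\qquad\text{for every }f\in Q_S.
\end{equation}

\emph{The instance.} For each $g\in Q_S$ and $1\leq i\leq c_g$, take an independent uniformly random complete chain $F^{g,i}$ in $\mathbb F_q^{2d}$. For $v\in S$ let
$$X_v=\big(F^{g,i}_{d+v}\;:\;g\in Q_S,\ v\notin g,\ 1\leq i\leq c_g\big),$$
and let $X_v$ be constant for $v\notin S$. By Lemma~\ref{lem:flag} and the closure properties above, $X$ is a $q^{-1/2}$-product. Let $R_j$ be the set of possible values of $X_{e_j}$. Then $X$ is always a result, and every tuple belongs to a result.

For $f\in Q_S$, the variable $X_f$ consists of the members of each chain $F^{g,i}$ with dimensions $d+v$, for $v\in f\setminus g$. These partial chains are uniform and independent. By~(\ref{eq:equal}), $X_f$ is uniform on a set of size $\Theta(q^h)$. Every $e_j\cap S$ is contained in some $f\in Q_S$, and every $f\in Q_S$ equals $e_{j(f)}\cap S$ for some index $j(f)$. So the instance has $\Theta(q^h)$ tuples. Take the largest power of two $q$ for which it has at most $N$ tuples. Then $q^h=\Theta(N)$, and the values can be renamed as integers up to~$N$.

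\emph{The bound.} Let $y$ be an optimal packing of $Q_S$, and let $\eta$ be its smallest positive weight. For each $f$ with $y_f>0$, let $\phi_f$ be the indicator that the tuple of $X$ in $R_{j(f)}$ lies in $W$. It is a function of $X_f$, and $\E\phi_f=\BO{L/N}$. Since $\phi_f^{y_f}=\phi_f$ and $\sum_f y_f=\kappa$, Lemma~\ref{lem:finner} bounds the probability in the statement by
$$\BO{(L/N)^{\kappa}+q^{-\eta/2}}=\BO{(L/N)^{\kappa}+N^{-\eta/(2h)}}.$$
With $\varepsilon=\eta/(2h\kappa)$, the second term is at most the first whenever $L\geq N^{1-\varepsilon}$.
\end{proof}

\subsection{Consequences}
We now apply the epoch argument of~\cite{PS14}.

\thlower*
\begin{proof}
Take the instance of Lemma~\ref{lem:hard}. Cut any execution into epochs of $\lfloor M/B\rfloor$ I/Os, the last of which may be shorter. At most $2M$ distinct tuples are in memory during an epoch. So the probability that $X$ is emitted in a given epoch is at most $K(2M/N)^\kappa$. Every result is emitted, hence there are at least $K^{-1}(N/(2M))^{\kappa}$ epochs.

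If this quantity is at least $2$, then at least half of the epochs are complete, and we get $\BOM{(N/M)^\kappa M/B}$ I/Os. Otherwise $N=\BO{M}$ and the claimed bound is $\BOM{N/B}$. This holds because every tuple belongs to a result and must be read.
\end{proof}

We can now justify our claim about the range of $M$. By the bound of Atserias, Grohe and Marx~\cite{AGM13}, any $L$ tuples yield at most $L^\rho$ results, and there are instances with at most $N$ tuples and $\BOM{N^\rho}$ results. If $\kappa=\rho$, the same epoch argument therefore gives the known lower bound, which matches Theorem~\ref{th:join} for all $M\leq N$. If $\kappa>\rho$, the bound is not tight for constant $M$ and $B$, because every join can be evaluated with $\BO{N^\rho\log N}$ operations~\cite{NPRR18,Vel14}.

The exponent $\kappa$ does not depend on the witnessing assumption. In the next statement the algorithm may encode its data in any way. We require only that its whole state, apart from the disk, is kept in the $M$ words of internal memory.

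\begin{corollary}\label{cor:bits}
Fix a nontrivial query and let $N^{1-\varepsilon}\leq M\leq N/\log^2N$. Every deterministic algorithm that emits exactly the results of the query uses $\BOM{\frac{N^{\kappa}}{M^{\kappa-1}B\log^{\kappa}N}}$ I/Os on some instance with at most $N$ tuples.
\end{corollary}
\begin{proof}
Keep each tuple of the instance of Lemma~\ref{lem:hard} independently with probability $1/2$. Let $\beta=\Theta(\log N)$ be the number of bits in a word. What is emitted in an epoch is determined by a string $\sigma$ of $2M\beta$ bits, namely the initial memory and the blocks read. Let $W_\sigma$ be the set of restrictions of these emitted assignments to the schemes. If $\sigma$ occurs in the execution, correctness requires that all tuples of $W_\sigma$ were kept. When $|W_\sigma|>3M\beta$, this has probability at most $2^{-3M\beta}$. By a union bound over $\sigma$, with probability at least $1-2^{-M\beta}$ every epoch has $|W_\sigma|\leq3M\beta$.

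Measure sets of results by the distribution of $X$. The surviving results have expected measure $2^{-m}$, so their measure is at least $2^{-m-1}$ with probability at least $2^{-m-1}$. For large $N$, some choice of kept tuples has both properties. By Lemma~\ref{lem:hard}, the execution on it has $\BOM{(N/(M\beta))^{\kappa}}$ epochs. This number tends to infinity, so at least half of the epochs are complete.
\end{proof}

A parallel algorithm is \emph{tuple-based} if a machine can output a result only after it has held or received each of the tuples that form it.

\begin{corollary}\label{cor:mpc}
Fix a nontrivial query, a sufficiently large $N$, and $p\leq N^{\varepsilon}$. On the instance of Lemma~\ref{lem:hard}, in every execution of a tuple-based algorithm on $p$ machines, some machine holds or receives $\BOM{N/p^{1/\kappa}}$ tuples in total.
\end{corollary}
\begin{proof}
Let $L=N/(2Kp)^{1/\kappa}$. Since $\kappa>1$, we have $L\geq N^{1-\varepsilon}$ for large $N$. If every machine saw at most $L$ tuples, then $X$ would be output with probability at most $pK(L/N)^\kappa=1/2$, a contradiction.
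\end{proof}

\section{Conclusion}\label{sec:concl}
We have shown that optimal enumeration of triangles, and of any fixed subgraph, needs no randomness, no knowledge of the memory parameters and no tall cache. For every nontrivial join, the worst-case I/O complexity of witnessing algorithms is $\Theta(N^{\kappa}/(M^{\kappa-1}B))$ when $N^{1-\varepsilon}\leq M\leq N$. When $\kappa=\rho$, this holds for all $M\leq N$.

We have not determined the complexity when $\kappa>\rho$ and $M<N^{1-\varepsilon}$. There the exponent of $N/M$ must pass from $\kappa$ to $\rho$ as $M$ decreases, and we do not know how. The question of Pagh and Silvestri on bounds that are sensitive to the output size is also not addressed here, nor is the case of relations of very different sizes.

\end{document}
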